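\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of optimal randomized incremental construction
for guaranteed logarithmic planar point location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ pairwise interior disjoint $x$-monotone curves, the history DAG of
their trapezoidal map can be built in expected $O(n\log n)$ time so that its
size is linear and every query takes logarithmic time. This is a theorem of
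Hemmer, Kleinbort and Halperin, and its difficulty lies in checking that no
search path is too long. We give a short proof. We slice each trapezoid at the
endpoints that have not yet been inserted and keep one integer per slice.
Adding, copying and taking maxima of these integers maintains the exact length
of the longest search path. The analysis of this bookkeeping is deterministic,
and it uses only linked lists of linear total size.
\end{abstract}

\section{Introduction}

A set $S$ of $n$ pairwise interior disjoint $x$-monotone curves divides the
plane into vertices, edges and faces. In planar point location we preprocess
$S$ so as to report which of these contains a query point. This note concerns
the randomized incremental construction (RIC) of the trapezoidal map, and the
cost of turning its expected bounds on space and query time into guarantees.

\subsection{Previous Work}

Linear space and logarithmic query time are achieved by the deterministic
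structures of Kirkpatrick~\cite{K}, Edelsbrunner, Guibas and
Stolfi~\cite{EGS}, and Sarnak and Tarjan~\cite{ST}. The RIC of
Mulmuley~\cite{M} and Seidel~\cite{S} achieves them in expectation. Its search
structure is a directed acyclic graph, the \emph{history DAG}. De Berg et
al.~\cite[Section~6.4]{BCKO} show that, with constant probability, the DAG has
size $O(n)$ and its longest search path has length $\LL=O(\log n)$. One can
therefore rebuild until both bounds hold, provided that one can check the
bound on~$\LL$. Their sketch takes expected $O(n\log^2 n)$ time. The depth $\D$
of the DAG is easy to maintain, but it also counts paths that no query follows,
and $\D/\LL$ can be of order $n/\log n$~\cite{HKH12,HKH}.

Hemmer, Kleinbort and Halperin~\cite{HKH} reached expected $O(n\log n)$ time
with either of two verification algorithms. The first explores all search
paths. Its analysis uses the expected size of the trapezoidal search tree, a
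correspondence between paths in that tree and in the DAG (fifteen cases), and an
injection between sets of insertion orders. The second, based on an observation
of Har-Peled, computes the maximum ply of all trapezoids ever created. It orders
the curves vertically, reduces trapezoids to rectangles, and adapts an
algorithm of Alt and Scharf for the ply of rectangles.

Gudmundsson and Seybold~\cite{GS} later took a different route, stating that
$\D$ itself is $O(\log n)$ with high probability. Their argument introduces an
adjacency event for each pair of insertion times and takes a union bound over
exponentially many index sequences. We do not use it.\footnote{The lemma on
rough independence of these events, as stated in the section on depth in the
arXiv version of~\cite{GS}, appears to need repair. It bounds by
$\delta^{n-1}/n!$, for a constant $\delta$, the probability that every segment
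after the first is adjacent to the first when inserted. For one long segment
below $n-1$ short ones with disjoint $x$-ranges, this probability is at
least~$1/n$. This does not refute the depth bound itself.}

\subsection*{Contribution}

We prove the main theorem of~\cite{HKH}, for the same curves and the same
unmodified DAG, by maintaining $\LL$ during the construction. The obstacle
noted in~\cite{HKH} is that many search paths may reach one leaf, and storing
all their lengths takes more than linear space. However, a trapezoid can later
be split into a left and a right part only at an endpoint that lies inside it.
Between two consecutive such endpoints it is enough to remember the longest
path. This leaves $O(n)$ numbers, and updating them costs no more than
searching for all the endpoints. The resulting argument, in
Section~\ref{sec:maintain}, replaces both verification algorithms and involves
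no probability.

Several ingredients are borrowed. Keeping uninserted endpoints with the
trapezoids that contain them is Mulmuley's conflict-list technique; his
algorithm~\cite{M} already starts from walls through all endpoints. Charging
conflict-list updates to search paths is standard. Maintaining one depth value
per leaf is how $\D$ is tracked in~\cite{HKH12,HKH}. The rebuilding scheme and
Lemma~\ref{lem:good} are from~\cite{BCKO}, and we include a proof of the lemma.
What we add is that one value per \emph{slice} tracks $\LL$ exactly.

\section{Preliminaries}

Subsections~\ref{sec:def} and~\ref{sec:ric} recall the textbook description of
the RIC~\cite[Sections~6.1--6.3]{BCKO}, which is all that we take as known.

\subsection{Definitions}\label{sec:def}

Let $P$ be the set of endpoints of the curves in $S$, so $|P|\le 2n$. We use the
conventions of~\cite{HKH}. Curves may share endpoints, but no endpoint lies in
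the interior of a curve. Distinct endpoints have distinct $x$-coordinates, which
is arranged symbolically by comparing points lexicographically. The usual
comparisons of points and curves take constant time.

For $R\subseteq S$, draw a vertical \emph{wall} up and down from each endpoint of
a curve of $R$, as far as the next curve of $R$ or to infinity. The curves and
walls divide the plane into open \emph{trapezoids}, which form the
\emph{trapezoidal map} $\T(R)$. It has two basic properties.
\begin{itemize}
\item[(T1)] $\T(R)$ has at most $3|R|+1$ trapezoids.
\item[(T2)] For each $\Delta\in\T(R)$, at most four curves $s\in R$ satisfy
$\Delta\notin\T(R\setminus\{s\})$. Indeed, $\Delta$ survives as long as we keep
its top curve, its bottom curve, and one curve ending at each of the two
endpoints that define its sides.
\end{itemize}
A point is \emph{generic} if it lies on no curve of $S$ and on no vertical line
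through a point of~$P$.

\subsection{The Basic RIC Algorithm}\label{sec:ric}

Fix an insertion order $s_1,\dots,s_n$, and put $S_i=\{s_1,\dots,s_i\}$ and
$\T_i=\T(S_i)$. After step $i$ the algorithm holds $\T_i$ and a DAG $\G_i$ with
$|\G_i|$ nodes, whose leaves are the trapezoids of $\T_i$. An inner node compares
the query with an endpoint (left or right) or with a curve (above or below).
The DAG $\G_0$ is a single leaf.

Step $i$ searches $\G_{i-1}$ for the trapezoid in which $s_i$ starts. It then
walks along $s_i$ to find the trapezoids $\Delta_1,\dots,\Delta_{k_i}$ that
$s_i$ meets, from left to right. Exactly these trapezoids are \emph{destroyed}.
The leaf of each is replaced by a tree with one, two or three inner nodes. This
tree first compares the query with the endpoints of $s_i$ inside the trapezoid,
if any, and then with $s_i$, if the query is in the $x$-range of $s_i$. Its
leaves are new trapezoids, possibly shared with other such trees. Apart from
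the search, the step takes $O(k_i)$ time.

For a generic point $q$, let $\ell_i(q)$ be the number of inner nodes on its
search path in $\G_i$, and let $\LL_i=\max_q\ell_i(q)$. The path of any other
query is an initial part of the path of a nearby generic point, so $\LL_i$
bounds all searches in $\G_i$. Step $i$ increases $\ell(q)$ by $1$, $2$ or $3$ if
it destroys the trapezoid containing $q$, and otherwise leaves it unchanged.

\subsection{A Random Order Is Likely to Be Good}

\begin{lemma}\label{lem:good}
For a uniformly random insertion order, with probability at least $1/2$,
\begin{equation}\label{eq:good}
|\G_n|\le 204\,n \qquad\text{and}\qquad \LL_n\le 18\log_2(n+1)+9 .
\end{equation}
\end{lemma}

\begin{proof}
Condition on $s_{i+1},\dots,s_n$. Then $\T_i$ is fixed and $s_i$ is uniform in
$S_i$. By (T2), each trapezoid of $\T_i$ is created in step $i$ with probability
at most $4/i$.

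By (T1), the expected number of trapezoids that ever exist is thus at most
$1+\sum_{i=1}^n 4(3i+1)/i\le 17n$. Each accounts for at most three nodes, so by
Markov's inequality the first bound fails with probability at most $1/4$.

Now fix a generic point $q$. Let $X_i\in\{0,1\}$ indicate that its trapezoid
changes in step $i$, and let $X=\sum_i X_i$, so that $\ell_n(q)\le 3X$. The
curves $s_{i+1},\dots,s_n$ determine $X_{i+1},\dots,X_n$, and
$\E[2^{X_i}\mid s_{i+1},\dots,s_n]\le 1+4/i$. Applying this for $i=1,\dots,n$ in
turn gives
\[
\E[2^{X}]\le\prod_{i=1}^n\Bigl(1+\frac4i\Bigr)=\binom{n+4}{4}\le (n+1)^4 .
\]
Hence $X>6\log_2(n+1)+3$ has probability at most $1/(8(n+1)^2)$. The curves of
$S$ and the vertical lines through $P$ divide the plane into at most
$2(n+1)^2$ regions, and points of one region have the same $X$. By a union
bound, the second bound also fails with probability at most $1/4$.
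\end{proof}

\section{Maintaining the Maximum Query Path Length}\label{sec:maintain}

In this section the insertion order is arbitrary. A point of $P$ is
\emph{pending} as long as no curve ending at it has been inserted. A pending
point lies inside a trapezoid of the current map.

\begin{definition}
Refine $\T_i$ by drawing a wall also through each pending point, from the
bottom to the top of its trapezoid. The resulting slices are the \emph{cells}
of $\T_i$. The \emph{label} of a cell is the maximum of $\ell_i(q)$ over its
generic points~$q$.
\end{definition}

With each trapezoid we store the left-to-right list of its labels, separated by
its pending points. There are at most $(3n+1)+2n$ cells at any time, and $\LL_i$
is the largest label. The initial list is $P$ sorted by $x$-coordinate, with all
labels zero.

\begin{observation}\label{obs:vertical}
Two generic points on one vertical line and in one trapezoid of $\T_i$ have the
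same search path in $\G_i$.
\end{observation}

\begin{proof}
They are on the same side of every endpoint, and no curve of $S_i$ passes
between them.
\end{proof}

Let $m_i$ be the number of pending points inside the $k_i$ trapezoids destroyed
in step $i$. These trapezoids consist of $k_i+m_i$ cells.

\begin{lemma}\label{lem:update}
In step $i$, the lists and the value $\LL_i$ can be updated in $O(k_i+m_i)$ time.
\end{lemma}

\begin{proof}
Nothing changes outside the destroyed trapezoids. Inside them, the walls
through the endpoints of $s_i$ are already present in the refined map. So $s_i$
crosses every cell that it meets from its left side to its right side, and no
new wall is needed. We apply three rules; see Figure~\ref{fig:rules}.

\emph{Add.} In a destroyed trapezoid, the number of new nodes that a query
visits depends only on its position relative to the endpoints of $s_i$ inside
that trapezoid. It is therefore a constant $d_c\in\{1,2,3\}$ on each cell $c$.
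Add $d_c$ to the label of $c$, which now equals the maximum of $\ell_i$ on~$c$.

\emph{Copy.} Cut each cell $c$ crossed by $s_i$ into an upper and a lower half,
and give both halves its label. By Observation~\ref{obs:vertical},
$\ell_i=\ell_{i-1}+d_c$ depends only on the $x$-coordinate within $c$. Both halves
have the full $x$-range of $c$, so $\ell_i$ has the same maximum on each half as
on~$c$.

\emph{Merge.} Each wall crossed by $s_i$ now ends at $s_i$. It survives on the
side that contains its point of $P$. On the other side it disappears, and the
two pieces that it separated are united. Give the union the larger of their
labels.

The resulting pieces are the cells of $\T_i$, and each carries the maximum of
$\ell_i$ on it. The rules take one left-to-right scan of the $k_i+m_i$ cells. The
scan builds one list above $s_i$ and one below it, with one above/below test per
crossed wall. Breaking these lists at the walls of non-pending points gives the
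lists of the new trapezoids along $s_i$. The cells to the left and to the right
of $s_i$, if any, form the lists of the new trapezoids at its ends. Finally,
$\LL_i$ is the maximum of $\LL_{i-1}$ and the labels just computed.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.1,yscale=0.85,
  dot/.style={circle,fill,inner sep=1.3pt}]
\draw[thick] (0,0)--(4,0) (0,2)--(4,2);
\foreach \x in {0,1,2,3,4} \draw (\x,0)--(\x,2);
\draw[thick,dashed] (0,1)--(4,1) node[right]{$s_i$};
\foreach \x/\y in {0/1,1/1.6,2/0.4,3/1.6,4/1} \node[dot] at (\x,\y) {};
\foreach \x/\v in {0.5/5,1.5/8,2.5/4,3.5/6} \node[fill=white] at (\x,1) {$\v$};
\draw[->] (4.8,1)--(5.5,1);
\begin{scope}[xshift=6cm]
\draw[thick] (0,0)--(4,0) (0,2)--(4,2) (0,1)--(4,1);
\draw (0,0)--(0,2) (4,0)--(4,2) (1,1)--(1,2) (2,0)--(2,1) (3,1)--(3,2);
\foreach \x/\y in {0/1,1/1.6,2/0.4,3/1.6,4/1} \node[dot] at (\x,\y) {};
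\foreach \x/\v in {0.5/5,2/8,3.5/6} \node at (\x,1.5) {$\v$};
\foreach \x/\v in {1/8,3/6} \node at (\x,0.5) {$\v$};
\end{scope}
\end{tikzpicture}
\caption{Four cells crossed by $s_i$, with their labels after \emph{Add} (left),
and the result of \emph{Copy} and \emph{Merge} (right). Dots are points of $P$.}
\label{fig:rules}
\end{figure}

\begin{proposition}\label{prop:cost}
For every insertion order and every $j\ge1$, the first $j$ steps can be
performed, with $|\G_i|$ and $\LL_i$ known after each step $i$, in
$O(n\log n+|\G_j|+n\LL_j)$ time and $O(n+|\G_j|)$ space.
\end{proposition}

\begin{proof}
Sorting $P$ takes $O(n\log n)$ time, and the $j$ searches take $O(n\LL_j)$ time.
By Lemma~\ref{lem:update}, the remaining work is $O(\sum_{i\le j}(k_i+m_i))$.
Each destroyed trapezoid gives rise to an inner node, so
$\sum_{i\le j}k_i\le|\G_j|$.

Fix $p\in P$, and take a generic point $q$ so close to $p$ that the two share a
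trapezoid for as long as $p$ is pending. Whenever $p$ is counted in some $m_i$,
the trapezoid of $q$ is destroyed and the search path of $q$ grows. So $p$ is
counted at most $\ell_j(q)\le\LL_j$ times, and $\sum_{i\le j}m_i\le 2n\LL_j$.

The space bound holds because only the current lists are kept.
\end{proof}

\section{Efficient Construction for Static Settings}

\begin{theorem}\label{thm:main}
For any set $S$ of $n$ pairwise interior disjoint $x$-monotone curves inducing a
planar subdivision, the RIC with rebuilding produces, in expected $O(n\log n)$
time, a history DAG for $S$ that has size $O(n)$ and answers every point
location query in $O(\log n)$ time. The construction uses $O(n)$ space in the
worst case.
\end{theorem}

\begin{proof}
An \emph{attempt} draws a fresh random order and runs the algorithm of
Proposition~\ref{prop:cost}. It aborts as soon as $|\G_i|$ or $\LL_i$ exceeds its
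bound in~\eqref{eq:good}. We repeat until an attempt inserts all $n$ curves
without aborting, and output its DAG, which satisfies~\eqref{eq:good}.

Let $j$ be the last step of an attempt. The DAG $\G_{j-1}$ satisfies both bounds,
and one step adds $O(n)$ nodes and at most $3$ to $\LL$. Hence $|\G_j|=O(n)$ and
$\LL_j=O(\log n)$. By Proposition~\ref{prop:cost}, every attempt takes
$O(n\log n)$ time and $O(n)$ space in the worst case. Since $|\G_i|$ and $\LL_i$
never decrease, an attempt succeeds exactly when its order
satisfies~\eqref{eq:good}. By Lemma~\ref{lem:good}, the expected number of
attempts is at most two.
\end{proof}

\section{Conclusions and Open Problems}

One integer per cell suffices to monitor the longest search path exactly, and
the monitoring can be charged to search paths that are already known to be
short. Since an attempt has a worst-case time bound, the proof also shows that
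the construction ends within $O(t\,n\log n)$ time with probability at least
$1-2^{-t}$, for every integer $t\ge1$. The lists are discarded at the end, and
queries use the ordinary DAG.

Like the theorem of~\cite{HKH}, our result is for static input: the cells
depend on the endpoints still to come. Can $\LL$ be maintained as cheaply when
the curves arrive online? It would also be interesting to have an equally
short argument bounding the depth $\D$, about which our proof says nothing.

\end{document}
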